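# Cartan bundles and Pfaffian groupoids: a short proof from the Chasles relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattafi proved that transitive full Lie–Pfaffian groupoids correspond bijectively to Cartan bundles. We give a short proof. On a gauge groupoid, multiplicativity of a 1-form is the Chasles relation $F(u,w)=F(u,v)+F(v,w)$, whose solutions are the differences $\theta(u)-\theta(v)$. This gives both directions of the correspondence at once, with no rank hypothesis. The remaining axioms then match one by one.

## 1. The theorem

Manifolds are smooth and second countable, and $M$ is a nonempty manifold. The two definitions below are those of [C], with the axioms reordered.

**Groupoids.** Let $\mathcal G\rightrightarrows M$ be a Lie groupoid with source $s$, target $t$, multiplication $m$ and Lie algebroid $A=(\ker ds)|_M$. Let $E$ be a representation of $\mathcal G$. For tangent vectors with $ds(X)=dt(Y)$, write $XY=dm(X,Y)$. A form $\omega\in\Omega^1(\mathcal G,t^*E)$ is *multiplicative* if
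$$\omega(XY)=\omega(X)+g\cdot\omega(Y)$$
for all such $X,Y$, where $g$ is the base point of $X$. We call $(\mathcal G,E,\omega)$ a *full Lie–Pfaffian groupoid* if $\omega$ is multiplicative and:

- **(G1)** $\omega$ is pointwise surjective;
- **(G2)** $\ker\omega\cap\ker ds=\ker\omega\cap\ker dt$;
- **(G3)** the *symbol* $A\cap\ker\omega$ is a Lie subalgebroid of $A$.

The constant rank condition of [C] is contained in (G1).

**Bundles.** A *triple* $(P,H,V)$ consists of a Lie group $H$, a right principal $H$-bundle $\pi:P\to M$, and a representation $V$ of $H$. Write $uh$ for the right translate of $u\in TP$ by $h\in H$. Write $\xi_p$ for the fundamental vector of $\xi\in\mathfrak h=\operatorname{Lie}(H)$ at $p$. Call $\theta\in\Omega^1(P,V)$ *admissible* if:

- **(a)** $\theta(uh)=h^{-1}\theta(u)$ for all $u\in TP$ and $h\in H$;
- **(b)** for each $\xi\in\mathfrak h$, the vector $\theta(\xi_p)$ does not depend on $p$.

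A *Cartan bundle* is a triple with an admissible form $\theta$ such that:

- **(C1)** $\theta$ is pointwise surjective;
- **(C2)** $\ker\theta\subseteq\ker d\pi$;
- **(C3)** $\ker\theta$ is an involutive distribution.

An isomorphism on the groupoid side consists of isomorphisms $\mathcal G\to\mathcal G'$ and $E\to E'$. On the bundle side it consists of isomorphisms $P\to P'$, $H\to H'$ and $V\to V'$. In both cases the maps must cover $\mathrm{id}_M$ and intertwine the actions and the forms.

**Theorem 1** (Cattafi [C, Theorem 3.11]). *Isomorphism classes of transitive full Lie–Pfaffian groupoids over $M$ are in bijection with isomorphism classes of Cartan bundles over $M$.*

## 2. Earlier work and what is new

Pfaffian groupoids were introduced by Salazar [S]. Blaom [B, Theorem 1.1] proved the zero-symbol case of Theorem 1, in the language of distributions and jet groupoids. That case is also [C, Theorem 3.3], and it is recalled in the recent paper [AMS]. Accornero and Cattafi [AC1, AC2] later recovered Cartan bundles from a theory of Morita equivalence for Pfaffian groupoids.

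The simplest earlier proof of Theorem 1 that I know is the original one. It gives a construction in each direction and verifies the two separately.

**What is new is the proof.** We solve the multiplicativity equation outright, so every step is an equivalence. The table shows what this replaces.

| Task | In [C] | Here |
|---|---|---|
| From $\omega$ to $\theta$ | Translation identities (Lemma A.3), then separate computations for (a) and (b) | Put $w=0$ in the Chasles relation; (a) and (b) say that $\omega$ is well defined |
| From $\theta$ to $\omega$ | An auxiliary multiplicative form on $H$, multiplicative actions (Definition A.5), an infinitesimal criterion for them (Proposition A.6), and a five-step transport result (Proposition A.8) | The same equivalences, read backwards |
| Surjectivity of $\theta$ | Transversality of $\ker\omega$ to the source fibres, by a dimension count (Lemma A.4, used as in the proof of Theorem 3.3) | Put $p=q$ in formula $(*)$ below |
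| The constructions are mutually inverse | Left implicit | Part of the same argument |

The proof gives a sharper statement, Theorem 2. It describes *all* multiplicative 1-forms on a transitive groupoid and matches each axiom separately.

The ingredients have precedents.

- The difference formula $(*)$ is the one Cattafi uses to construct $\omega$.
- The Chasles relation, also called Sincov's equation, and its solution are classical. It is folklore that multiplicative forms on a pair groupoid are differences.
- Multiplicative forms are viewed as cocycles on tangent groupoids in [BC].
- Bursztyn and Drummond [BD, Example 2.3 and Proposition 3.4] use the description of $T\mathcal G$ given below, and a factorisation through zero vectors, to relate principal connections to multiplicative projections.

We assume only textbook facts about principal bundles and Lie groupoids. No result about multiplicative forms is used.

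## 3. Gauge groupoids

This section recalls standard material. No differential forms occur in it.

A triple $(P,H,V)$ defines the transitive groupoid $\mathcal G=(P\times P)/H$ and its representation $E=P\times_HV$. Write $pz\in E$ for the class of $(p,z)$. Then $(ph)z=p(hz)$, and each $p$ is a linear isomorphism $V\to E_{\pi(p)}$. The structure is
$$t[p,q]=\pi(p),\qquad s[p,q]=\pi(q),\qquad [p,q][q,r]=[p,r],\qquad [p,q]\cdot qz=pz. \tag{1}$$
The Lie algebroid of $\mathcal G$ is the Atiyah algebroid $TP/H$. Its sections are the $H$-invariant vector fields on $P$, with their usual bracket.

**Ehresmann's correspondence.** *Every transitive Lie groupoid with a representation is isomorphic to the pair $(\mathcal G,E)$ of some triple. Every isomorphism between the pairs of two triples is induced by an isomorphism of the triples.*

To recall why, fix $x\in M$. In a transitive Lie groupoid, $t:s^{-1}(x)\to M$ is a principal bundle for the isotropy group $\mathcal G_x$ [MM, Theorem 5.4]. For the first assertion, take the triple $(s^{-1}(x),\mathcal G_x,E_x)$ and the maps $[p,q]\mapsto pq^{-1}$ and $pz\mapsto p\cdot z$. Local sections of the bundle give their smooth inverses.

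For the second, choose $o\in\pi^{-1}(x)$. The maps $p\mapsto[p,o]$, $h\mapsto[oh,o]$ and $z\mapsto oz$ identify $(P,H,V)$ with $(s^{-1}(x),\mathcal G_x,E_x)$. An isomorphism of pairs therefore restricts to an isomorphism of triples. It is induced by this restriction, because $[p,q]=[p,o][q,o]^{-1}$ and $pz=[p,o]\cdot oz$.

**Tangent vectors.** From now on, $u,v,w$ denote tangent vectors to $P$ at $p,q,r$ respectively. The differential of the principal bundle $P\times P\to\mathcal G$ is a surjective submersion
$$TP\times TP\to T\mathcal G,\qquad (u,v)\mapsto[u,v].$$
It is linear and onto on each tangent space. As for any principal bundle, two vectors have the same image exactly when they differ by a translation and a vertical vector. Here this means that they are related by the moves
$$(u,v)\mapsto(uh,vh),\qquad (u,v)\mapsto(u+\xi_p,\;v+\xi_q). \tag{2}$$
Differentiating (1) gives
$$dt[u,v]=d\pi(u),\qquad ds[u,v]=d\pi(v),\qquad [u,v][v,w]=[u,w]. \tag{3}$$
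Every composable pair in $T\mathcal G$ has the form $[u,v],[v,w]$. Indeed, if $d\pi(v')=d\pi(v)$, the moves (2) turn $(v',w')$ into a pair with first entry $v$.

In this notation, the identification $TP/H=A$ sends the class of $u$ to $[u,0_p]$.

## 4. The proof

**Theorem 2.** *For any triple $(P,H,V)$, the formula*
$$\omega[u,v]=p\big(\theta(u)-\theta(v)\big) \tag{$*$}$$
*defines a bijection between admissible forms $\theta\in\Omega^1(P,V)$ and multiplicative forms $\omega\in\Omega^1(\mathcal G,t^*E)$. Under this bijection, (Gi) is equivalent to (Ci) for each $i=1,2,3$.*

*Proof.* **The bijection.** The equation $\omega[u,v]=pF(u,v)$ identifies forms $\omega\in\Omega^1(\mathcal G,t^*E)$ with those $F\in\Omega^1(P\times P,V)$ for which $pF(u,v)$ is unchanged by the moves (2). Smoothness passes both ways because $(u,v)\mapsto[u,v]$ is a surjective submersion.

By (3), $\omega$ is multiplicative exactly when $\omega[u,w]=\omega[u,v]+[p,q]\cdot\omega[v,w]$. Since $[p,q]\cdot qz=pz$, this is the Chasles relation
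$$F(u,w)=F(u,v)+F(v,w)\qquad\text{for all }u,v,w\in TP.$$
Its solutions are exactly the differences
$$F(u,v)=\theta(u)-\theta(v),\qquad \theta\in\Omega^1(P,V).$$
Differences clearly satisfy it. Conversely, fix $o\in P$, put $w=0_o$, and take $\theta=F(\,\cdot\,,0_o)$. This is the only possible $\theta$, since a 1-form vanishes on $0_o$.

Finally, $p(\theta(u)-\theta(v))$ is unchanged by the two moves (2) exactly when
$$h\theta(uh)-h\theta(vh)=\theta(u)-\theta(v)\qquad\text{and}\qquad\theta(\xi_p)=\theta(\xi_q)$$
hold identically. The first identity is equivalent to (a), as one sees by putting $v=0$. The second is (b). This proves the bijection.

**(G1) ⇔ (C1).** By $(*)$,
$$\operatorname{im}\omega_{[p,q]}=p\,(\operatorname{im}\theta_p+\operatorname{im}\theta_q). \tag{4}$$
So (C1) implies (G1). For the converse, put $p=q$.

**(G2) ⇔ (C2).** A vertical entry of $(u,v)$ can be removed by the second move. Hence, at $[p,q]$, the space $\ker ds$ consists of the vectors $[u,0_q]$, and $\ker dt$ consists of the vectors $[0_p,v]$. By $(*)$,
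$$
\begin{aligned}
\ker\omega\cap\ker ds&=\{[u,0_q]:u\in\ker\theta_p\},\\
\ker\omega\cap\ker dt&=\{[0_p,v]:v\in\ker\theta_q\}.
\end{aligned}\tag{5}
$$
These spaces are equal exactly when $dt$ vanishes on the first and $ds$ vanishes on the second. By (3), this says that $d\pi$ vanishes on $\ker\theta_p$ and on $\ker\theta_q$.

**(G3) ⇔ (C3).** By (5), the symbol is $(\ker\theta)/H\subseteq TP/H$. It is a subbundle exactly when $\ker\theta$ is one. In that case a local frame of the symbol is the same as an $H$-invariant local frame of $\ker\theta$, with the same brackets. By the Leibniz rule, both (G3) and (C3) say that the brackets of the members of every such frame lie in $\ker\theta$. ∎

*Proof of Theorem 1.* Send a Cartan bundle to its pair $(\mathcal G,E)$ with the form $(*)$. By Theorem 2, this is a transitive full Lie–Pfaffian groupoid.

The bijection $(*)$ involves no choices. So an isomorphism of triples carries $\theta$ to $\theta'$ if and only if the induced isomorphism of pairs carries $\omega$ to $\omega'$. In particular, our map is well defined on isomorphism classes. It is injective because every isomorphism of pairs is induced by one of triples. It is surjective because every transitive pair comes from a triple, to which Theorem 2 then applies. ∎

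The inverse map is given by $\theta(u)=p^{-1}\omega[u,0_o]$, that is, by restricting $\omega$ to a source fibre. So this is the same correspondence as in [C].

## 5. Consequences

Nothing in this section is needed for the proof. For an admissible $\theta$, condition (b) defines a linear map $\ell:\mathfrak h\to V$ by $\ell(\xi)=\theta(\xi_p)$. It is $H$-equivariant, by (a) and the identity $\xi_ph=(\mathrm{Ad}_{h^{-1}}\xi)_{ph}$.

**Cartan geometries and $H$-structures.** For a Cartan bundle, the symbol $(\ker\theta)/H$ vanishes exactly when $\theta$ is a pointwise isomorphism. Then $\ell$ embeds the adjoint representation in $V$, and (b) becomes $\theta(\xi_p)=\xi$. So $\theta$ is a Cartan connection, with no Lie bracket specified on $V$. Conversely, every Cartan connection is admissible and satisfies (C1)–(C3). Together with (5), this gives [C, Theorem 3.3].

At the other extreme, the symbol is the kernel of the anchor exactly when $\ker\theta=\ker d\pi$. These are the abstract $H$-structures of [C].

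**The involutivity axioms are redundant.** If $\theta$ is admissible and satisfies (C2), then
$$\ker\theta_p=\{\xi_p:\xi\in\ker\ell\}.$$
The subspace $\ker\ell$ is $\mathrm{Ad}$-invariant, hence an ideal, so its fundamental vector fields span an involutive distribution. Thus (C2) implies (C3). By Theorem 2, (G2) implies (G3) for multiplicative forms on transitive groupoids. The description of $\ker\theta$ by a subalgebra of $\mathfrak h$ also appears in [AC2].

**Dropping fullness and Lie type.** A general Pfaffian groupoid, in the sense of [C, Definition 3.4], has a multiplicative form of constant rank satisfying (G3). Comparing (4) at $[p,p]$, $[p,q]$ and $[q,q]$ shows that $\omega$ has constant rank exactly when $\operatorname{im}\theta_p$ does not depend on $p$. The proof of Theorem 1 therefore classifies all transitive Pfaffian groupoids. Up to isomorphism, they correspond to triples with an admissible form that has constant image and involutive kernel.
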